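\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\demo}{\hfill$\blacktriangleleft$}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\magn}{mag}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\Supp}{supp}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}

\title{Multijoints, Visibility And Brascamp--Lieb Factorisation}
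\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a discrete factorisation theorem for all Brascamp--Lieb data and all algebraic varieties over an arbitrary field. It extends results of Tang and of Chao and Yu, which concern planes in transversal or coordinate position, and reads as follows. For any field $\F$ and any probability weight $\mu$ on $\F^n$, there is a single non-negative function $s$ so that
\[\mu(p)\leq n!\prod_{j=1}^d\left(\frac{s(p,V_j)}{(\dim V_j)!}\right)^{q_j}\]
whenever $\sum_j q_j\dim(V_j\cap U)\leq\dim U$ for all subspaces $U$, and so that
\[\sum_{p\in\gamma^{\reg}}s(p,T_p\gamma)\leq\deg\gamma\]
for every variety $\gamma\subset\F^n$. Over infinite fields, the range of data and the constant $n!$ are best possible. We also disprove a conjecture of Yu and Zhao on the number of multijoints of lines in three dimensions.
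\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field and let $\calL_1,\ldots,\calL_n$ be finite sets of lines in $\F^n$. A point is a \textbf{multijoint} if it lies on a line from each set and the directions of these lines span $\F^n$. Zhang, \cite{Zha20}, showed that the set $J$ of multijoints obeys
\begin{equation}\label{eq:multijoint}
|J|\leq C_n\left(|\calL_1|\cdots|\calL_n|\right)^{\frac1{n-1}},
\end{equation}
and proved a version with multiplicities. Tidor, Yu and Zhao, \cite{TYZ22}, extended both statements to transversal varieties of any dimension. These are discrete forms of Guth's endpoint multilinear Kakeya theorem, \cite{Gut10}.

In Euclidean space, transversality is one case of a larger theory, in which the tangent spaces may form a general Brascamp--Lieb datum, \cite{Zha18,ZK20}. In this article we reach that generality over every field. We work with the dual problem, from which the counting inequalities follow.

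\subsection{Factorisation of Multijoint Inequalities}

Guth's proof attaches a convex body of prescribed visibility to each unit cube, in such a way that the associated directional quantities are summable along every tube; see also \cite{BG11,CV13}. Tang obtained a discrete form of the resulting factorisation, which for lines is also treated in \cite{CT22}.

Write $\Gr(k,\F^n)$ for the set of $k$-dimensional subspaces of $\F^n$, and $e(\pi)$ for the subspace parallel to an affine plane $\pi$. A \textbf{probability weight} is a function $\mu:\F^n\rightarrow\R_{\geq0}$ with sum $1$.

\begin{theorem*}[{Discrete Factorisation Theorem, \cite[Theorem 1]{Tan22}}]
Let $k_1+\ldots+k_d=n$ and let $\mu$ be a finitely supported probability weight. There are functions $s_{k_j}:\F^n\times\Gr(k_j,\F^n)\rightarrow\R_{\geq0}$ so that
\[\mu(p)\leq C(n)\prod_{j=1}^d s_{k_j}(p,V_j)\quad\text{whenever}\quad V_1\oplus\cdots\oplus V_d=\F^n,\]
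and so that $\sum_{p\in\pi}s_{k_j}(p,e(\pi))\leq1$ for every $k_j$-plane $\pi$.
\end{theorem*}

Tang also states, without proof, a version for transversal varieties, \cite[Theorem 3]{Tan22}. The strongest extension known to us is due to Chao and Yu, \cite[Theorem 3.1]{CY24}, and concerns finite families of planes. There the $V_j$ may overlap, provided that they are coordinate subspaces for some basis. The factors carry exponents $q_j$, each basis vector must receive total exponent at most $1$, and the constant is $n!/\prod_j(k_j!)^{q_j}$.

The common basis allows Chao and Yu to use the Loomis--Whitney inequality, but three or more subspaces need not have one. Beyond coordinate position, the discrete Brascamp--Lieb inequalities that we know of concern the fibres of fixed maps, either linear, \cite{BCCT10,CDKSY15}, or polynomial over $\Z$, \cite{Joh26}.

\subsection{Results}

A \textbf{datum} consists of non-zero subspaces $V_1,\ldots,V_d\subseteq\F^n$ and exponents $q_1,\ldots,q_d>0$. We write $k_j=\dim V_j$, and call the datum \textbf{admissible} if
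\begin{equation}\label{eq:admissible}
\sum_{j=1}^d q_j\dim(V_j\cap U)\leq\dim U\quad\text{for every subspace }U\subseteq\F^n.
\end{equation}
Direct sums with $q_j=1$ are admissible, as are the data of Chao and Yu. So are five generic $2$-planes in $\F^5$ with $q_j=1/2$, although no three of them are coordinate subspaces for one basis.

\begin{theorem}[Brascamp--Lieb Factorisation Theorem]\label{theorem:factorisation}
Let $\F$ be any field and let $\mu$ be any probability weight on $\F^n$. There is a function $s:\F^n\times\bigcup_{k=1}^n\Gr(k,\F^n)\rightarrow\R_{\geq0}$ so that
\begin{equation}\label{eq:fact1}
\mu(p)\leq\frac{n!}{\prod_{j=1}^d(k_j!)^{q_j}}\prod_{j=1}^d s(p,V_j)^{q_j}
\end{equation}
for every $p\in\F^n$ and every admissible datum, and so that
\begin{equation}\label{eq:fact2}
\sum_{p\in\gamma^{\reg}}s(p,T_p\gamma)\leq\deg\gamma
\end{equation}
for every variety $\gamma\subseteq\F^n$ of positive dimension.
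\end{theorem}

One function serves all data and all varieties, and $\mu$ need not be finitely supported. Moreover, $s(p,\cdot)$ can be described by finitely many parameters. A \textbf{weighted flag} is a complete flag $0=U_0\subset\cdots\subset U_n=\F^n$ together with numbers $0\leq a_1\leq\cdots\leq a_n$. It gives each subspace $V$ a \textbf{volume}
\[\vol(V):=\prod_{i\in I(V)}a_i,\qquad I(V):=\{i:V\cap U_i\neq V\cap U_{i-1}\}.\]
Weighted flags take the place of Guth's convex bodies.

\begin{theorem}[Discrete Visibility Theorem]\label{theorem:visibility}
Let $\F$ be any field and let $\mu$ be any probability weight on $\F^n$. One can attach to each $p\in\F^n$ a weighted flag, with volume $\vol_p$, so that $\vol_p(\F^n)=\mu(p)/n!$ and
\[\sum_{p\in\gamma^{\reg}}\vol_p(T_p\gamma)\leq\frac{\deg\gamma}{k!}\]
for every $1\leq k\leq n$ and every $k$-dimensional variety $\gamma\subseteq\F^n$.
\end{theorem}

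Theorem \ref{theorem:factorisation} holds with $s(p,V)=(\dim V)!\vol_p(V)$. By H\"older's inequality it gives the following bound, whose hypothesis is the usual Brascamp--Lieb rank condition.

\begin{corollary}[Discrete Kakeya--Brascamp--Lieb Inequality]\label{corollary:KBL}
Let $w_1,\ldots,w_d>0$ have sum $w>1$. Let $\Gamma_j$ be a finite set of $k_j$-dimensional varieties in $\F^n$, where $k_j\geq1$, and let $f_j:\Gamma_j\rightarrow\R_{\geq0}$. For each $p$ in a finite set $J$, let $\Gamma_j(p)\subseteq\Gamma_j$ consist of varieties having $p$ as a regular point. Suppose that
\[\dim U\leq\sum_{j=1}^d w_j\dim\big(U/(U\cap T_p\gamma_j)\big)\]
for all $p\in J$, all $\gamma_j\in\Gamma_j(p)$ and all subspaces $U$. Then
\[\sum_{p\in J}\prod_{j=1}^d\Big(\sum_{\gamma\in\Gamma_j(p)}f_j(\gamma)\Big)^{w_j}\leq\frac{(n!)^{w-1}}{\prod_{j=1}^d(k_j!)^{w_j}}\prod_{j=1}^d\Big(\sum_{\gamma\in\Gamma_j}f_j(\gamma)\deg\gamma\Big)^{w_j}.\]
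\end{corollary}

Neither the range nor the constant in Theorem \ref{theorem:factorisation} can be improved, even if we consider only planes and allow a different function for each $j$.

\begin{proposition}[Sharpness]\label{proposition:sharp}
Let $\F$ be infinite and fix a datum. Suppose that $C$ has the following property. For every finitely supported probability weight $\mu$ there are $s_1,\ldots,s_d\geq0$ so that $\sum_{p\in\pi}s_j(p,e(\pi))\leq1$ for all $k_j$-planes $\pi$, and $\mu(p)\leq C\prod_js_j(p,gV_j)^{q_j}$ for all $p$ and all $g\in\mathrm{GL}_n(\F)$. Then:
\begin{enumerate}[(i)]
\item The datum is admissible.
\item If $V_j$ is spanned by the coordinate vectors indexed by $I_j$, and $\sum_{j:i\in I_j}q_j=1$ for each $i$, then $C\geq n!/\prod_j(k_j!)^{q_j}$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (ii) shows that the best constant in Tang's theorem is $n!/\prod_jk_j!$. Applied to all coordinate $k$-subspaces with equal exponents, it also shows that no single one of the constants $1/k!$ in Theorem \ref{theorem:visibility} can be lowered. We do not claim that the constant in \eqref{eq:fact1} is optimal for each admissible datum taken separately.\demo
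\end{remark}

The best constant in the counting inequality \eqref{eq:multijoint} is a different question. Yu and Zhao proved that one may take $C_3=\sqrt6$, and conjectured that one may take $C_3=\sqrt2$, \cite[Theorem 3.2 and Conjecture 3.3]{YZ23}. The conjecture is false.

\begin{proposition}[Multijoints of Lines]\label{proposition:counter}
Over any infinite field of characteristic other than $2$, there are three sets of $6$ lines in $\F^3$ with $24$ multijoints. Hence $C_3\geq\sqrt{8/3}$. Over the algebraic closure of a finite field of odd order, arbitrarily large configurations give the same lower bound.
\end{proposition}

We do not determine the best value of $C_3$, which thus lies between $\sqrt{8/3}$ and $\sqrt6$.

\subsection{Overview of the Article}

In Section \ref{section:handicaps} we use the handicaps of \cite{YZ23,TYZ22} to attach to each point a space of polynomials which is closed under differentiation. The construction does not refer to any variety.

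Section \ref{section:algebra} contains the main new step, a Brascamp--Lieb inequality with constant $1$ for such spaces. It needs no common basis, and we deduce it from an inequality of Pl\"unnecke type for commutative algebras.

In Section \ref{section:visibility} we prove the results stated above.

\section*{Notation}

We write $\F_\lambda[x]$ for the polynomials in $n$ variables of degree at most $\lambda$, and $D^\beta$ for the Hasse derivatives, defined by $f(x+z)=\sum_\beta D^\beta f(x)z^\beta$. The homogeneous part of $f(p+z)$ of degree $r$ in $z$ is $f_{p,r}$, and $\ord_pf$ is the least $r$ with $f_{p,r}\neq0$. Restrictions $f|_V$ to subspaces are formal polynomials, also when $\F$ is finite.

A variety $\gamma$ is an irreducible affine variety over $\F$ with ideal $\mathcal I(\gamma)$. Its set of smooth $\F$-points is $\gamma^{\reg}$, and the tangent space $T_p\gamma$ is regarded as a subspace of $\F^n$.

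A function $\rho$ on subspaces is \textbf{submodular} if $\rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W)$. If $A$ is an algebra and $X$ is a subspace of an $A$-module, then $AX$ is the submodule generated by $X$.

\section{Polynomials, Handicaps and Initial Forms}\label{section:handicaps}

\subsection{The Polynomial Method}

We need two standard facts about a $k$-dimensional variety $\gamma$. The first is the Hilbert function asymptotic
\begin{equation}\label{eq:hilbert}
h_\gamma(\lambda):=\dim\big(\F_\lambda[x]/(\mathcal I(\gamma)\cap\F_\lambda[x])\big)=\Big(\frac{\deg\gamma}{k!}+o(1)\Big)\lambda^k
\end{equation}
as $\lambda\rightarrow\infty$. The second is that the tangent cone at a regular point is the tangent space. That is,
\begin{equation}\label{eq:cone}
f\in\mathcal I(\gamma),\quad p\in\gamma^{\reg},\quad\ord_pf\geq r\quad\Longrightarrow\quad f_{p,r}|_{T_p\gamma}=0.
\end{equation}

\subsection{Handicaps}

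Fix a finite non-empty set $J\subset\F^n$ and an integer $\lambda\geq1$. For $v\in\Z^J$, let
\[P(v):=\{f\in\F_\lambda[x]:\ord_pf\geq v_p\text{ for all }p\in J\}.\]
Let $\one\in\Z^J$ be the constant vector and let $\one_p$ be the indicator of $p$. A \textbf{handicap} is a vector $\alpha\in\Z^J$. Given $\alpha$, we define the spaces of \textbf{initial forms} at $p\in J$ by
\[F_{p,r}:=\{f_{p,r}:f\in P(\alpha+(r-\alpha_p)\one)\},\qquad F_p:=\bigoplus_{r=0}^\lambda F_{p,r}.\]

\begin{lemma}[Closure Under Derivatives]\label{lemma:closed}
Each $F_p$ is closed under Hasse derivatives.
\end{lemma}
\begin{proof}
The operator $D^\beta$ maps $P(v)$ into $P(v-|\beta|\one)$, and $D^\beta(f_{p,r})=(D^\beta f)_{p,r-|\beta|}$ for $|\beta|\leq r$. Hence $D^\beta F_{p,r}\subseteq F_{p,r-|\beta|}$. If $|\beta|>r$ then $D^\beta F_{p,r}=0$.
\end{proof}

\begin{lemma}[Initial Forms Along a Variety]\label{lemma:variety}
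For every handicap and every variety $\gamma$,
\[\sum_{p\in J\cap\gamma^{\reg}}\dim\big(F_p|_{T_p\gamma}\big)\leq h_\gamma(\lambda+|J|).\]
\end{lemma}
\begin{proof}
For $p\in J$, let $g_p$ be a product of $|J|-1$ affine functions which equals $1$ at $p$ and vanishes on $J\setminus\{p\}$. For each $p\in J\cap\gamma^{\reg}$ and each $r$, choose polynomials $f^{(p,r,i)}\in P(\alpha+(r-\alpha_p)\one)$ whose parts of degree $r$ at $p$ restrict to a basis of $F_{p,r}|_{T_p\gamma}$. It suffices to show that the products $g_pf^{(p,r,i)}$ are linearly independent modulo $\mathcal I(\gamma)$.

Suppose that a non-trivial combination $f$ lies in $\mathcal I(\gamma)$. Among the pairs $(p,r)$ that occur in it, take one with $r-\alpha_p$ least. A term belonging to $(p',r')$ with $p'\neq p$ vanishes at $p$ to order at least $1+\alpha_p+r'-\alpha_{p'}>r$. A term belonging to $(p,r')$ with $r'>r$ also vanishes at $p$ to order greater than $r$. So $\ord_pf\geq r$, and $f_{p,r}|_{T_p\gamma}$ is a non-trivial combination of a basis. This contradicts \eqref{eq:cone}.
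\end{proof}

\subsection{A Balanced Handicap}

Handicaps are usually chosen by a perturbation argument. We instead maximise an energy, in the spirit of the variational approach to the non-Archimedean Monge--Amp\`ere equation, \cite{BFJ15}.

\begin{lemma}[Balanced Handicap]\label{lemma:handicap}
Let $\nu:J\rightarrow\R_{>0}$ have sum $1$. There is a handicap so that $\dim F_p\geq\nu(p)\binom{\lambda+n}n$ for every $p\in J$.
\end{lemma}
\begin{proof}
Let $H=\binom{\lambda+n}n$ and define
\[G(\alpha):=\sum_{t\leq0}\big(\dim P(\alpha+t\one)-H\big)+\sum_{t\geq1}\dim P(\alpha+t\one).\]
Only finitely many terms are non-zero, and $G(\alpha+\one)=G(\alpha)-H$. Thus
\[\Phi(\alpha):=G(\alpha)+H\sum_{p\in J}\nu(p)\alpha_p\]
is invariant under translation by $\one$. If $\max_p\alpha_p=0$, then only the terms $1\leq t\leq\lambda$ contribute to $G$, and so $G(\alpha)\leq H\lambda$. Hence $\Phi\rightarrow-\infty$ at infinity on this set of handicaps, and $\Phi$ has a maximiser $\alpha$.

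If $v=\alpha+(r-\alpha_p)\one$, then $\dim P(v)-\dim P(v+\one_p)$ equals $\dim F_{p,r}$ for $r\geq0$ and vanishes for $r<0$. Summing over $r$ and using $\Phi(\alpha+\one_p)\leq\Phi(\alpha)$,
\[\dim F_p=G(\alpha)-G(\alpha+\one_p)\geq H\nu(p).\qedhere\]
\end{proof}

\section{A Brascamp--Lieb Inequality for Commutative Algebras}\label{section:algebra}

Let $E\neq0$ be a finite-dimensional vector space. A \textbf{system} on $E$ is a commutative unital $\F$-algebra $A_E$, with a unital subalgebra $A_V$ for each subspace $V$, so that $A_{V+W}$ is spanned by the products of $A_V$ and $A_W$. In particular, $A_V\subseteq A_W$ if $V\subseteq W$. Subspaces $V_1,\ldots,V_d$ and exponents $q_j\geq0$ form a \textbf{cover} of $E$ if
\begin{equation}\label{eq:cover}
\sum_{j=1}^dq_j\dim\big((V_j+U)/U\big)\geq\dim(E/U)\quad\text{for every subspace }U\subseteq E.
\end{equation}
All modules are finite-dimensional. The \textbf{magnification ratio} of a non-zero subspace $R$ of an $A$-module is
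\[\magn(A,R):=\min_{0\neq X\subseteq R}\frac{\dim AX}{\dim X}.\]

\begin{theorem}[Brascamp--Lieb--Pl\"unnecke Inequality]\label{theorem:plunnecke}
For every system on $E$, every cover of $E$ and every non-zero subspace $R$ of an $A_E$-module $M$,
\begin{equation}\label{eq:plunnecke}
\magn(A_E,R)\leq\prod_{j=1}^d\left(\frac{\dim A_{V_j}R}{\dim R}\right)^{q_j}.
\end{equation}
\end{theorem}

We only apply this with $\dim R=1$, but the general case is needed for the induction.

\begin{remark}
Suppose that $A_E$ is the algebra of functions on a finite subset of $E^*$, that $A_V$ is generated by $V$, and that $R$ consists of the constants in $M=A_E$. Then \eqref{eq:plunnecke} is the discrete Brascamp--Lieb inequality for sets, \cite{BCCT10,CDKSY15}, and we borrow its induction on critical subspaces from \cite{BCCT08,BCCT10}. That induction slices a set into fibres, which is not possible for a general algebra. Our substitute rests on Petridis's proof of Pl\"unnecke's inequality, \cite{Pet12}, which was first used for dimensions of subspaces by Lecouvey, \cite{Lec14}. For sumsets, inequalities with several overlapping summands appear in \cite{GMR08}.\demo
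\end{remark}

\subsection{Magnification Properties}

We call a subspace $X$ of an $A$-module \textbf{$(A,t)$-tame} if $\dim(AX/AX')\leq t\dim(X/X')$ for all subspaces $X'\subseteq X$. In particular, $\dim AX\leq t\dim X$.

\begin{lemma}\label{lemma:tame}
Let $X$ and $Y$ be subspaces of an $A$-module $M$ and a $B$-module, respectively.
\begin{enumerate}[(i)]
\item For each $t>0$ there is an $(A,t)$-tame $K\subseteq X$ with $t\dim(X/K)\leq\dim AX$.
\item Sums of $(A,t)$-tame subspaces, and their images under $A$-linear maps, are $(A,t)$-tame.
\item If $X$ is $(A,t)$-tame and $Y$ is $(B,u)$-tame, then $X\otimes Y$ is $(A\otimes B,tu)$-tame.
\item If $X,Y\neq0$, then $\magn(A\otimes B,X\otimes Y)\geq\magn(A,X)\magn(B,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $K\subseteq X$ minimise $\dim AK-t\dim K$. Compare $K$ with its subspaces and with $X$.

For (ii), the statement on images follows by taking preimages. If $X_1,X_2$ are tame and $X'\subseteq X_1+X_2$, then
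\[\dim\frac{A(X'+X_1)}{AX'}\leq\dim\frac{AX_1}{A(X_1\cap X')}\leq t\dim\frac{X'+X_1}{X'}.\]
Repeat this with $X'+X_1$ and $X_2$ in place of $X'$ and $X_1$, and add the two inequalities.

For (iii), part (ii) shows that $X\otimes Y$ is $(A\otimes1,t)$-tame and that $AX\otimes Y$ is $(1\otimes B,u)$-tame. For $Z\subseteq X\otimes Y$, apply the first fact to $Z$ and the second to $(A\otimes1)Z$.

For (iv), fix an ordered basis of $Y$. For $Z\subseteq M\otimes Y$, let $Z_i\subseteq M$ consist of the $i$-th coefficients of those elements of $Z$ whose earlier coefficients vanish. Then $\dim Z=\sum_i\dim Z_i$ and $((A\otimes1)Z)_i\supseteq AZ_i$. If $Z\subseteq X\otimes Y$, it follows that $\dim(A\otimes1)Z\geq\magn(A,X)\dim Z$. Now apply the same argument in the second factor to $(A\otimes1)Z\subseteq M\otimes Y$.
\end{proof}

Commutativity enters through (ii). In a system, multiplication by an element of $A_U$ is $A_V$-linear, and so
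\begin{equation}\label{eq:petridis}
X\text{ is }(A_V,t)\text{-tame}\quad\Longrightarrow\quad A_UX\text{ is }(A_V,t)\text{-tame}.
\end{equation}

\subsection{Induction on Critical Subspaces}

We first outline the argument. Given a subspace $U$ for which \eqref{eq:cover} is an equality, we factor the growth from $R$ to $A_ER$ through $N=A_UR$. After a regularisation, the two stages have sizes roughly $\theta$ and $\magn(A_E,R)/\theta$. For each $j$ we filter $N$ according to its growth under $A_{V_j}$. In a high tensor power, this filtration concentrates at one level. The part below the upper threshold is then controlled by induction on $E/U$, and the quotient by the part below the lower threshold is controlled by induction on $U$. The levels cancel when the two bounds are multiplied.

\begin{proof}[Proof of Theorem \ref{theorem:plunnecke}]
We induct on $\dim E$. Fix $V_1,\ldots,V_d$. There are only finitely many distinct inequalities \eqref{eq:cover}, so the permitted exponents form a polyhedron in $\R^d_{\geq0}$. Each of its points dominates a convex combination of vertices. The ratios in \eqref{eq:plunnecke} are at least $1$, so we may assume that $(q_j)_j$ is a vertex.

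Suppose first that \eqref{eq:cover} is strict for all $U\neq0,E$. Then only one exponent, say $q_1$, is non-zero. Testing with $U=V_1$ and $U=0$ gives $V_1=E$ and $q_1\geq1$, and \eqref{eq:plunnecke} is trivial. This includes the case $\dim E=1$.

Otherwise, fix $U\neq0,E$ for which \eqref{eq:cover} is an equality. With the same exponents, the spaces $(V_j+U)/U$ cover $E/U$. The spaces $V_j\cap U$ cover $U$, because for $W\subseteq U$,
\[\dim\frac{V_j+W}W=\dim\frac{V_j+U}U+\dim\frac{(V_j\cap U)+W}W.\]
The algebras $A_W$ with $W\supseteq U$ form a system on $E/U$, and those with $W\subseteq U$ form a system on $U$. Set
\[r=\dim R,\qquad\Delta=\magn(A_E,R),\qquad b_j=\frac{\dim A_{V_j}R}r,\qquad\kappa=2+2\lceil\log_2\dim M\rceil.\]
It suffices to prove that
\begin{equation}\label{eq:weak}
\Delta\leq\kappa\prod_{j=1}^d(3\kappa^2b_j)^{q_j}.
\end{equation}
Indeed, we may apply \eqref{eq:weak} to the system $(A_V^{\otimes m})_V$ and to $R^{\otimes m}\subseteq M^{\otimes m}$. By Lemma \ref{lemma:tame}(iv) the left side is at least $\Delta^m$, while $b_j$ becomes $b_j^m$ and $\kappa$ becomes at most $m\kappa$. Taking $m$-th roots and letting $m\rightarrow\infty$ gives \eqref{eq:plunnecke}.

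\begin{claim}\label{claim:regular}
There are a quotient module of $M$ and a non-zero subspace $R'$ of the image of $R$ with the following property. If $N=A_UR'$ and $\theta=\dim N/r$, then $R'$ is $(A_U,\kappa\theta)$-tame and $\magn(A_E,N)\geq\Delta/(\kappa\theta)$.
\end{claim}
\begin{proof}
For a subspace $X\subseteq R$ and an $A_E$-submodule $Y\subseteq M$, let
\[N(X,Y)=\frac{A_UX+Y}Y,\qquad c(X,Y)=\frac{\dim(R/X)}r+\frac{\dim Y}{\Delta r}.\]
If $N(X,Y)=0$, then $Y\supseteq A_EX$, and hence $c(X,Y)\geq1$. Among pairs with $N(X,Y)\neq0$, choose one minimising $\log\dim N(X,Y)+\kappa c(X,Y)$, and write $N$ and $c$ for its values. Comparison with $(R,0)$ gives $c\leq1/2$. For any other pair, with values $N'$ and $c'$, we have
\begin{equation}\label{eq:stable}
\dim N-\dim N'\leq\kappa(c'-c)\dim N.
\end{equation}
If $N'\neq0$, this follows from minimality and $e^{-x}\geq1-x$. If $N'=0$, it follows from $c'-c\geq1/2$ and $\kappa\geq2$.

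Let $R'$ be the image of $X$ in $M/Y$. Applying \eqref{eq:stable} with $X$ replaced by the preimage in $X$ of a subspace of $R'$ gives the tameness. Given $K\subseteq N$, apply \eqref{eq:stable} with $Y$ replaced by the preimage of $A_EK$. The left side is at least $\dim K$, and the right side is $\kappa\theta\dim(A_EK)/\Delta$.
\end{proof}

We now work in this quotient module. Let $R_j=A_{V_j\cap U}R'$, so that $A_UR_j=N$ and $\dim A_{V_j}R_j\leq b_jr$. Apply Lemma \ref{lemma:tame}(i) to $R_j$ with $t=2^i$, for $0\leq i\leq\kappa$, and take partial sums. This gives a filtration
\[0=R_{j,-1}\subseteq R_{j,0}\subseteq\cdots\subseteq R_{j,\kappa}=R_j\]
in which $R_{j,i}$ is $(A_{V_j},2^i)$-tame and $2^i\dim(R_j/R_{j,i})\leq b_jr$ for $i\geq0$. The last term is $R_j$ because $2^\kappa>\dim M$. Consequently,
\begin{equation}\label{eq:moment}
\sum_{i=0}^\kappa2^i\dim(R_{j,i}/R_{j,i-1})\leq(1+2\kappa)b_jr\leq3\kappa b_jr.
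\end{equation}
The spaces $N_{j,i}=A_UR_{j,i}$ filter $N$, and $N_{j,i}$ is $(A_{V_j},2^i)$-tame by \eqref{eq:petridis}. Define the mean level
\[\eta_j:=\frac1{\dim N}\sum_{i=0}^\kappa i\dim(N_{j,i}/N_{j,i-1}).\]

Let $m$ be large, and use a tilde to denote $m$-th tensor powers. For real $x$, put
\[R_j[x]:=\sum_{i_1+\ldots+i_m\leq x}R_{j,i_1}\otimes\cdots\otimes R_{j,i_m},\qquad N_j[x]:=\tilde A_UR_j[x].\]
Thus $N_j[x]$ is given by the same sum with $N_{j,i}$ in place of $R_{j,i}$. By Lemma \ref{lemma:tame}(ii) and (iii), it is $(\tilde A_{V_j},2^x)$-tame. Counting tensors in a basis adapted to the filtration of $R_j$, and using \eqref{eq:moment}, we find that
\begin{equation}\label{eq:markov}
\dim\big(\tilde R_j/R_j[x]\big)\leq2^{-x}(3\kappa b_jr)^m.
\end{equation}
Likewise, $\dim N_j[x]/\dim\tilde N$ is the probability that a sum of $m$ independent copies of a bounded random variable of mean $\eta_j$ is at most $x$. Let $x_j^\pm=m\eta_j\pm m^{2/3}$. By Chebyshev's inequality, for large $m$,
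\begin{equation}\label{eq:lln}
\dim\bigcap_jN_j[x_j^+]\geq\tfrac12\dim\tilde N,\qquad\dim\sum_jN_j[x_j^-]\leq\tfrac14\dim\tilde N.
\end{equation}

\begin{claim}\label{claim:upper}
We have $\Delta/(\kappa\theta)\leq\prod_j2^{\eta_jq_j}$.
\end{claim}
\begin{proof}
Let $X=\bigcap_jN_j[x_j^+]$. Each $N_j[x_j^+]$ is tame and invariant under $\tilde A_U$, so
\[\dim\tilde A_{V_j+U}X\leq\dim\tilde A_{V_j}N_j[x_j^+]\leq2^{x_j^+}\dim\tilde N\leq2^{x_j^++1}\dim X.\]
Claim \ref{claim:regular}, Lemma \ref{lemma:tame}(iv) and the inductive hypothesis for $E/U$ give
\[\Big(\frac\Delta{\kappa\theta}\Big)^m\leq\magn(\tilde A_E,\tilde N)\leq\magn(\tilde A_E,X)\leq\prod_j2^{(x_j^++1)q_j}.\]
Take $m$-th roots and let $m\rightarrow\infty$.
\end{proof}

\begin{claim}\label{claim:lower}
We have $\theta\leq\prod_j(3\kappa^22^{-\eta_j}b_j)^{q_j}$.
\end{claim}
\begin{proof}
Let $Y_0=\sum_jN_j[x_j^-]$, which is an $\tilde A_U$-submodule of $\tilde N$. Choose $X\subseteq\tilde R'$ minimising
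\[\dim(Y_0+\tilde A_UX)-\tfrac14\theta^m\dim X,\]
and let $Y=Y_0+\tilde A_UX$. Recall that $\dim\tilde N=(\theta r)^m$ and $\dim\tilde R'\leq r^m$. Comparison with the zero subspace and \eqref{eq:lln} give $\dim Y\leq\frac12\dim\tilde N$. Comparison with $X'\supseteq X$ gives
\[\dim\big((Y+\tilde A_UX')/Y\big)\geq\tfrac14\theta^m\dim(X'/X).\]
Hence $\tilde R'\cap Y=X$, and the image $R^*$ of $\tilde R'$ in $\tilde N/Y$ is isomorphic to $\tilde R'/X$. Since $\tilde R'$ is $(\tilde A_U,(\kappa\theta)^m)$-tame,
\[\tfrac12(\theta r)^m\leq\dim(\tilde N/\tilde A_UX)\leq(\kappa\theta)^m\dim R^*.\]
Thus $\dim R^*\geq\frac12(r/\kappa)^m$, and the preceding inequality says that $\magn(\tilde A_U,R^*)\geq\frac14\theta^m$.

Since $R_j[x_j^-]\subseteq Y$, the space $\tilde A_{V_j\cap U}R^*$ is a quotient of $\tilde R_j/R_j[x_j^-]$. By \eqref{eq:markov} and the inductive hypothesis for $U$,
\[\tfrac14\theta^m\leq\prod_j\Big(2^{1-x_j^-}(3\kappa^2b_j)^m\Big)^{q_j}.\]
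Take $m$-th roots and let $m\rightarrow\infty$.
\end{proof}

Multiplying the inequalities of Claims \ref{claim:upper} and \ref{claim:lower} gives \eqref{eq:weak}.
\end{proof}

\subsection{Spaces of Polynomials}

The next statement records Theorem \ref{theorem:plunnecke} for all covers at once.

\begin{proposition}[Submodular Minorant]\label{proposition:minorant}
Let $F\neq0$ be a finite-dimensional space of polynomials on $E=\F^n$ which is closed under Hasse derivatives. There is a submodular function $\rho$ with $\rho(0)=0$ and $\rho(E)=\log\dim F$, so that $\rho(V)\leq\log\dim(F|_V)$ for every subspace $V$.
\end{proposition}
\begin{proof}
Expand $f(x+v)$ as a polynomial in $v\in V$, and let $A_V$ be the span of the operators which send $f$ to the coefficients. In coordinates for which $V$ is a coordinate subspace, $A_V$ is spanned by the $D^\beta$ with $\beta$ supported on the coordinates of $V$. We have $D^\beta D^{\beta'}=\binom{\beta+\beta'}\beta D^{\beta+\beta'}$, and any two subspaces are coordinate subspaces for one basis. Hence $(A_V)_V$ is a system.

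It acts on $M=F^*$ by transposition. Let $R$ be spanned by evaluation at $0$, which is non-zero because $F$ contains the constants. Then $A_VR$ is spanned by the functionals which read off the coefficients of $f|_V$, so $\dim A_VR=\dim(F|_V)$. Put $\phi(V)=\log\dim(F|_V)\geq0$. For every cover, Theorem \ref{theorem:plunnecke} gives
\begin{equation}\label{eq:local}
\phi(E)\leq\sum_jq_j\phi(V_j).
\end{equation}

Let $\calK$ be the set of non-decreasing submodular functions with $\rho(0)=0$ and $\rho(E)=\phi(E)$. It is convex, and compact under pointwise convergence. So it suffices to find $\rho\in\calK$ with $\rho\leq\phi$ on any given subspaces $V_1,\ldots,V_d$. If there is none, then the separating hyperplane theorem gives $q_j\geq0$ so that
\[\sum_jq_j\rho(V_j)>\sum_jq_j\phi(V_j)\quad\text{for all }\rho\in\calK.\]
For $U\neq E$, let $\rho_U(V)=\dim((V+U)/U)/\dim(E/U)$, so that $\phi(E)\rho_U\in\calK$. Let $c$ be the least of the finitely many values $\sum_jq_j\rho_U(V_j)$. Then $c\phi(E)>\sum_jq_j\phi(V_j)$, and in particular $c>0$. But the exponents $q_j/c$ give a cover, contrary to \eqref{eq:local}.
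\end{proof}

\section{The Discrete Visibility Theorem}\label{section:visibility}

\subsection{Initial Forms Yield Weighted Flags}

The flags come from the Harder--Narasimhan construction, \cite{HN75}. We include the proof because our functions may take infinitely many values.

\begin{lemma}\label{lemma:HN}
Let $\sigma$ be a bounded submodular function on the subspaces of an $n$-dimensional space $E\neq0$, with $\sigma(0)=0$. There are a complete flag and numbers $c_1\leq\cdots\leq c_n$ so that $\sum_{i\in I(V)}c_i\leq\sigma(V)$ for all $V$, with equality for $V=E$.
\end{lemma}
\begin{proof}
Let $c=\inf_{V\neq0}\sigma(V)/\dim V$. We induct on $n$, and show in addition that we can take $c_1=c$. The function $\tau=\sigma-c\dim$ is non-negative and submodular. Let $k\geq1$ be the largest dimension on which $\tau$ has infimum $0$, and choose $\e>0$ so that $\tau\geq2\e$ in all larger dimensions. Two distinct $k$-subspaces with $\tau<\e$ would have a sum with $\tau<2\e$. So there is exactly one such subspace $U$, and $\tau(U)=0$.

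Take any complete flag in $U$, and set $c_1=\cdots=c_k=c$. If $U\neq E$, continue the flag by applying the inductive hypothesis to $\sigma'(W/U)=\sigma(W)-\sigma(U)$. Since $\sigma'\geq c\dim$, the remaining numbers are at least $c$. For any $V$,
\[\sigma(V)\geq\sigma(V\cap U)+\sigma'\big((V+U)/U\big)\geq\sum_{i\in I(V),\,i\leq k}c_i+\sum_{i\in I(V),\,i>k}c_i,\]
with equality for $V=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:visibility}]
Let $J\subseteq\Supp\mu$ be finite and non-empty, and let $\lambda\geq1$. Apply Lemma \ref{lemma:handicap} with $\nu=\mu/\mu(J)$, so that $\dim F_p\geq\mu(p)\lambda^n/n!$ for $p\in J$. By Lemma \ref{lemma:closed}, Proposition \ref{proposition:minorant} applies to $F_p$ and gives a function $\rho_p$. Set
\[\sigma_p(V):=\rho_p(V)-\dim V\cdot\log\lambda\]
for $p\in J$, and $\sigma_p=0$ for $p\in\Supp\mu\setminus J$. Each $\sigma_p$ is submodular and satisfies
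\begin{equation}\label{eq:sigma}
\sigma_p(0)=0,\qquad\sigma_p(\F^n)\geq\log\frac{\mu(p)}{n!},\qquad\log\frac{\mu(p)}{2^nn!}\leq\sigma_p(V)\leq\log2^n.
\end{equation}
The upper bound holds because $\dim(F_p|_V)\leq(\lambda+1)^{\dim V}$. The lower bound then follows from submodularity, applied to $V$ and a complement.

For a fixed $k$-dimensional variety $\gamma$, Lemma \ref{lemma:variety} and \eqref{eq:hilbert} give
\[\sum_{p\in J\cap\gamma^{\reg}}e^{\sigma_p(T_p\gamma)}\leq\frac{h_\gamma(\lambda+|J|)}{\lambda^k}=\frac{\deg\gamma}{k!}+o(1)\]
as $\lambda\rightarrow\infty$ with $J$ fixed.

The families $(\sigma_p)_{p\in\Supp\mu}$ of submodular functions which satisfy \eqref{eq:sigma} form a compact space, by Tychonoff's theorem. Each variety $\gamma$, finite set $J'\subseteq\gamma^{\reg}\cap\Supp\mu$ and $\e>0$ define a closed condition
\[\sum_{p\in J'}e^{\sigma_p(T_p\gamma)}\leq\frac{\deg\gamma}{(\dim\gamma)!}+\e.\]
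Any finitely many of these conditions can be met, by taking first $J$ and then $\lambda$ large. Hence one family meets all of them.

Apply Lemma \ref{lemma:HN} to each member of this family, and put $a_i=e^{c_i}$. Then $\vol_p\leq e^{\sigma_p}$ and $\vol_p(\F^n)\geq\mu(p)/n!$. Multiply the $a_i$ by a common factor at most $1$ to obtain equality. At points outside $\Supp\mu$, take any flag with all $a_i=0$.
\end{proof}

\subsection{Visibility to Factorisation}

\begin{proof}[Proof of Theorem \ref{theorem:factorisation}]
Let $s(p,V)=(\dim V)!\vol_p(V)$. Then \eqref{eq:fact2} is Theorem \ref{theorem:visibility}. To prove \eqref{eq:fact1}, fix $p$ with $\mu(p)>0$ and consider its weighted flag. Applying \eqref{eq:fact2} to a line through $p$ whose direction is not in $U_{n-1}$, we see that $a_n\leq1$. With $a_{n+1}=1$, the numbers $t_i=\log(a_{i+1}/a_i)$ are non-negative, and
\[-\log\vol_p(V)=\sum_{i=1}^nt_i\dim(V\cap U_i).\]
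Applying \eqref{eq:admissible} to each $U_i$ gives $\prod_j\vol_p(V_j)^{q_j}\geq\vol_p(\F^n)=\mu(p)/n!$, which is \eqref{eq:fact1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:KBL}]
Let $T(p)$ be the summand on the left, let $Z=\sum_{p\in J}T(p)$, and let $K$ be the constant on the right. We may assume that $Z>0$, and we apply Theorem \ref{theorem:factorisation} with $\mu=T/Z$. The rank condition says that the tangent spaces are admissible with $q_j=w_j/(w-1)$. Define
\[T_j(p):=\sum_{\gamma\in\Gamma_j(p)}f_j(\gamma)s(p,T_p\gamma).\]
If $T(p)>0$, apply \eqref{eq:fact1} to the varieties which minimise $s(p,T_p\gamma)$ in each $\Gamma_j(p)$. This gives
\[Z\mu(p)^w=T(p)\mu(p)^{w-1}\leq K\prod_jT_j(p)^{w_j}.\]
Take $w$-th roots, sum over $p$ and apply H\"older's inequality to get $Z\leq K\prod_j(\sum_pT_j(p))^{w_j}$. Finally, $\sum_pT_j(p)\leq\sum_{\gamma\in\Gamma_j}f_j(\gamma)\deg\gamma$ by \eqref{eq:fact2}.
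\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{proposition:sharp}]
Let $\mu$ be uniform on a finite set $J$, and let $(p,g)$ be random with $p$ uniform on $J$. Taking logarithms and using Jensen's inequality, we obtain
\begin{equation}\label{eq:jensen}
|J|^{-1}\leq C\prod_j\big(\mathbb E\,s_j(p,gV_j)\big)^{q_j}.
\end{equation}

For (i), fix a subspace $U$, identify it with $\F^u$, and let $u_j=\dim(V_j\cap U)$. Choose linear maps $\F^u\rightarrow\F^{u-u_j}$ with kernels $V_j\cap U$, and list all their matrix entries as $c_1,\ldots,c_l$. For a finite set $\Lambda\subset\F$ containing $0$, let $\Lambda'=c_1\Lambda+\ldots+c_l\Lambda$. The set $J=\Lambda^u$ meets at most $|\Lambda'|^{u-u_j}$ translates of $V_j$. With $g$ the identity, \eqref{eq:jensen} gives
\[|\Lambda|^{-u}\leq C\prod_j\big(|\Lambda'|^{u-u_j}|\Lambda|^{-u}\big)^{q_j}.\]
To deduce $\sum_jq_ju_j\leq u$, it suffices to find, for each $\e>0$, arbitrarily large $\Lambda$ with $|\Lambda'|\leq|\Lambda|^{1+2\e}$.

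Let $W_0\neq0$ be a finite-dimensional subspace of $\F$ over its prime field, and let $W_{t+1}=W_t+\sum_ic_iW_t$. The dimensions grow at most polynomially in $t$, so $\dim W_{t+1}\leq(1+\e)\dim W_t$ for some $t$. In positive characteristic, take $\Lambda=W_t$, with $W_0$ as large as we please. In characteristic zero, let $\Lambda$ consist of the combinations of a basis of $W_t$ with integer coefficients in $[0,T)$. Then $|\Lambda'|=O(T^{\dim W_{t+1}})$, and we let $T\rightarrow\infty$.

For (ii), we use the configuration of \cite{CEG92}, which also gives the sharpness results of \cite{CY23,CY24}. Take $m$ hyperplanes in general position, and let $J$ be the set of their $\binom mn$ vertices. Choose a uniformly random ordered tuple $H_1,\ldots,H_n$ of distinct hyperplanes. Let $p$ be their common point, and let $\pi_j=\bigcap_{i\notin I_j}H_i$. There is $g$ with $gV_j=e(\pi_j)$ for all $j$. Given $\pi_j$, the point $p$ is uniform on $\binom{m-n+k_j}{k_j}$ points of $\pi_j$. So \eqref{eq:jensen} gives
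\[C\geq\binom mn^{-1}\prod_j\binom{m-n+k_j}{k_j}^{q_j}.\]
Since $\sum_jq_jk_j=n$, the right side tends to $n!/\prod_j(k_j!)^{q_j}$ as $m\rightarrow\infty$.
\end{proof}

\subsection{Multijoints of Lines}

Our example is the classical configuration of the root system $F_4$.

\begin{proof}[Proof of Proposition \ref{proposition:counter}]
Let $\mathbb H$ be the algebra of Hamilton quaternions over $\F$, with basis $1,\mathbf i,\mathbf j,\mathbf k$. The vectors in $\{0,\pm1\}^4$ with one, two or four non-zero entries define a set $G$ of $4+12+8=24$ points in the projective space $\mathbb P(\mathbb H)$. These quaternions have norm $1$, $2$ or $4$, so they are invertible. The product of two of them is, up to sign and a power of $2$, another one. Thus $G$ is a group, namely the rotation group of the cube.

For $u\in\{\mathbf i,\mathbf j,\mathbf k\}$, the line $l_u=\mathbb P(\lspan(1,u))$ meets $G$ in the subgroup $\{1,u,1+u,1-u\}$, and is preserved by left multiplication by this subgroup. Hence $\calL_u=\{gl_u:g\in G\}$ consists of $6$ lines, one for each left coset, and each point of $G$ lies on exactly one of them. The lines $gl_{\mathbf i},gl_{\mathbf j},gl_{\mathbf k}$ through $g$ span $\mathbb P(g\mathbb H)=\mathbb P(\mathbb H)$, so they are not coplanar. Removing a plane disjoint from $G$ gives the required configuration in $\F^3$, and $24=\sqrt{8/3}\cdot6^{3/2}$.

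Now let $\F$ be the algebraic closure of a finite field of odd order. The configuration is defined over arbitrarily large finite subfields $\F_Q$. Choose $\xi\notin\F_Q$, and take all translates of the configuration by vectors in $\xi\F_Q^3$. The $24Q^3$ translated points are distinct, while each line has only $Q^2$ distinct translates. We obtain three sets of $6Q^2$ lines with $24Q^3=\sqrt{8/3}\,(6Q^2)^{3/2}$ multijoints.
\end{proof}

\end{document}
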